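\documentclass[10pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\e}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\pa}{\partial}
\newcommand{\La}{\Lambda}
\newcommand{\br}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\begin{document}

\title[Error of the binomial method for the American put]{Analysis of the error of the binomial method for the American put}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the exact order and the leading term of the error made when an American put in the Black--Scholes model is priced on a binomial tree with $n$ steps. The best earlier bound known to us is $O((\log n)^\alpha/n)$. Our first result is that the error is $O(1/n)$, for every positive interest rate and every nonnegative dividend yield.

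A finer question is what the coefficient of $1/n$ is. We compute it for generic trees, which include the Cox--Ross--Rubinstein tree. It is the sum of a constant and a term that oscillates with $n$, so the order $1/n$ cannot be improved. The constant is found by means of uniform distribution (u.d.). Near the exercise boundary the error is a periodic function of the position of the boundary relative to the nodes, and this position is u.d. at the moment of exercise.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the following question: ``How far is the binomial price of an American put from its true price?'' For European options the answer is known. The error of a tree with $n$ steps has order $1/n$, and its coefficient oscillates with the position of the strike among the terminal nodes \cite{Wa,DD,CP}. For the American put, which is the standard application of the method of Cox, Ross and Rubinstein (CRR) \cite{CRR}, even the order has remained open. The price has two kinds of singularities, and the question splits accordingly:
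\begin{itemize}
\item[Q1.] How much error is created near expiry, where the payoff has a kink and the exercise boundary moves with unbounded speed?
\item[Q2.] How much error is created along the exercise boundary, which the nodes cannot follow exactly?
\end{itemize}

Convergence of the method was proved in \cite{AK}. Its order was investigated in \cite{Le}, and numerically, together with extrapolation, in \cite{BD}. For the tree with equal probabilities, Lamberton obtained the bounds $O(n^{-2/3})$ \cite{La98}, then $O((\sqrt{\log n}/n)^{4/5})$ \cite{La02}, and finally $O((\log n)^\alpha/n)$ with some $\alpha>0$ \cite{La20}. The last is the strongest result we know. It does not decide whether the logarithm is present, and it gives no leading term. Corrections due to discrete stopping have been computed in related problems: for the stopping boundary of a two-point random walk \cite{ChP}, for problems with infinite horizon \cite{DW}, and formally for Bermudan options \cite{How}.

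The idea we use for Q2 comes from tomography. Katsevich \cite{Kat} studied inversion of discrete Radon data near a curved surface where the function jumps. He zoomed in to the scale of the grid and found a local profile, periodic in the phase of the surface relative to the grid. He then used u.d. of this phase to replace the profile by its mean. We apply that scheme to a free boundary. Two things change: the local profile solves a nonlinear problem, and the phase is sampled at a random time.

We now describe the results more precisely. Let $h$ be the time step. In answer to Q1, we show that the last $\e$ units of time before expiry add only $h\,o_{\e\to0}(1)$ to the European error. This gives the bound $O(1/n)$. As in \cite{La20}, we work with the early exercise premium. We estimate its derivatives pointwise by the maximum principle, and the resulting singularities are integrable in time.

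In answer to Q2, we show that just above the exercise boundary the tree undervalues the option by $hf\Theta+o(h)$. Here $f$ is the interest on the strike net of dividends, and $\Theta$ is the squared distance from the boundary to the grid, measured in grid steps. By u.d., $\Theta$ averages to $1/12$. This leads to an explicit formula for the leading term of the error. The formula needs a mild genericity condition, which always holds for the CRR tree. For trees that violate it we prove only the bound $O(1/n)$.

Section~\ref{sec:prelim} introduces the model and the trees, and states the main result (Theorem~\ref{thm:main}). Sections~\ref{sec:expiry} and \ref{sec:bdry} treat Q1 and Q2, respectively. Section~\ref{sec:ex} contains examples. Estimates for the European error and the premium, and the u.d. property, are proved in Appendix~\ref{sec:aux}.

\section{Preliminary construction}\label{sec:prelim}

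Fix a volatility $\sigma>0$, an interest rate $r>0$, a dividend yield $q\ge0$, and a maturity $T>0$. By homogeneity the strike is taken to be $1$. Let $x$ be the logarithm of the stock price and $t$ the time to expiry. Set
\be
\begin{gathered}
\kappa=\sigma^2/2,\quad \mu=r-q-\kappa,\quad L=\kappa\pa_x^2+\mu\pa_x-r,\\
\varphi(x)=(1-e^x)^+,\quad f(x)=r-qe^x .
\end{gathered}
\ee
With $X_s=x+\mu s+\sigma W_s$ and $W$ a Brownian motion, the American price is
\[
u(t,x)=\sup\E\, e^{-r\tau}\varphi(X_\tau),
\]
the supremum being over stopping times $\tau\le t$. The European price is $\bar u=e^{tL}\varphi$, where $e^{tL}$ is convolution with
\[
\Gamma(t,x)=e^{-rt}(2\pi\sigma^2t)^{-1/2}\exp\left(-(x+\mu t)^2/(2\sigma^2t)\right).
\]
Writing $\de_0$ for the unit mass at $0$, we have
\be\label{eur-id}
L\varphi=\kappa\de_0-f\one_{x<0},\qquad \bar u_{xx}-\bar u_x=\Gamma,\qquad |\bar u_x|\le1 .
\ee

We use three known facts. Let $b_0=\min(0,\log(r/q))$, with $b_0=0$ if $q=0$.
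\begin{itemize}
\item[P1.] There is a nonincreasing $b\in C^\infty(0,\infty)$ with $b(t)<b(0+)=b_0$ such that, for $t>0$, $u=\varphi$ if $x\le b(t)$ and $u>\varphi$ if $x>b(t)$. For $t>0$ the function $u$ is $C^1$, and $u_t\ge0$. In the region $x\ge b(t)$ it is $C^\infty$ up to the boundary and satisfies $u_t=Lu$ \cite{Fr,CC,BX,CCC}.
\item[P2.] The premium $\psi:=u-\bar u$ equals $\int_0^te^{(t-s)L}(f\one_{x<b(s)})\,ds$ \cite{Kim,Ja}.
\item[P3.] As $t\to0$, $b_0-b(t)$ is asymptotic to a positive multiple of $\sqrt{t\log(1/t)}$ if $q\le r$, and of $\sqrt t$ if $q>r$ \cite{LV}.
\end{itemize}
Put $y=x-b(t)$, $w=u-\varphi$ and $v=u_t$. Note that $f(b(t))>0$. Differentiating the relations $w=w_x=0$ along the boundary gives, at $y=0+$,
\be\label{bc}
\kappa w_{xx}=f(b),\quad v=0,\quad \kappa v_x=-f(b)b',\quad \kappa v_t=f(b)b'^2 .
\ee
The strong maximum principle gives $v>0$ for $y>0$. Hopf's lemma then gives $b'<0$.

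Next we describe the trees. Let $h=T/n$ and $\de=\sigma\sqrt h$, and fix $\gamma\in\br$. One step $\xi$ equals $\gamma h+\de$ with probability $p$ and $\gamma h-\de$ otherwise, where
\be\label{prob}
2p-1=c_1\de+c_3\de^3+O(\de^5),\qquad c_1=(\mu-\gamma)/\sigma^2,
\ee
and $c_3$ is a constant. The CRR tree has $\gamma=0$ and $p=(e^{(r-q)h}-e^{-\de})/(e^\de-e^{-\de})$. The Jarrow--Rudd tree \cite{JR}, which is the one in \cite{La20}, has $\gamma=\mu$ and $p=1/2$. Both satisfy \eqref{prob}. Set $Pg(x)=e^{-rh}\E g(x+\xi)$. The American and European tree prices are defined for $t\in h\mathbb Z$, $t\ge0$, and $x\in\br$ by
\be
U(0,\cdot)=\varphi,\quad U(t+h,\cdot)=\max(\varphi,PU(t,\cdot)),\quad \bar U(kh,\cdot)=P^k\varphi .
\ee
Let $M(z)=e^{-rh}\E e^{z\xi}$ and $L(z)=\kappa z^2+\mu z-r$. Expanding in cumulants gives, for small $\de|z|$,
\be\label{symb}
\begin{split}
\log M(z)&=hL(z)+h^2D(z)+O\left(h^3(1+|z|)^6\right),\\
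D(z)&:=\sigma^4\left(c_3z-\tfrac12c_1^2z^2-\tfrac13c_1z^3-\tfrac1{12}z^4\right).
\end{split}
\ee
We write $D$ also for the operator $D(\pa_x)$.

\begin{definition}
The tree is called generic if $b'(t)+\gamma\ne0$ for almost every $t\in(0,T)$.
\end{definition}

Since $b'<0$, every tree with $\gamma\le0$ is generic. The condition fails for at most countably many $\gamma>0$.

Fix $x>b(T)$. Let $\tau$ be the first $s\in[0,T)$ with $X_s\le b(T-s)$, and put $\tau=\infty$ if there is none. Define
\be\label{AG}
\begin{split}
K(t)&=t\,(Du)(t,b(t)+0)+\tfrac1{12}f(b(t)),\\
A&=T\,(Du)(T,x)-\E\left[e^{-r\tau}K(T-\tau);\ \tau<T\right],\\
G&=\Gamma(T,x)\,\Prob(\tau=\infty\mid X_T=0).
\end{split}
\ee
The expectation in $A$ will be shown to converge absolutely. The position of the terminal nodes relative to the strike enters through
\be\label{theta}
\theta_n=\left\{\frac{x+\gamma T+n\de}{2\de}\right\},\qquad B(\theta)=\theta^2-\theta+\tfrac16,
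\ee
where $\{\cdot\}$ is the fractional part.

\begin{theorem}\label{thm:main}
\textup{(a)} For every tree \eqref{prob} and every $\e>0$ there is $C_\e$ such that, for all large $n$,
\be\label{main-a}
|U(t,x)-u(t,x)|\le C_\e/n,\qquad t\in h\mathbb Z\cap[\e,T],\ x\in\br .
\ee
\textup{(b)} If the tree is generic and $x>b(T)$, then
\be\label{main-b}
U(T,x)-u(T,x)=\frac Tn\left[A-2\sigma^2B(\theta_n)G\right]+o(1/n).
\ee
Here $G>0$, and $\sigma^2G=2u_t(T,x)$ if $q\le r$. The upper and lower limits of $n(U-u)(T,x)$ differ by $\sigma^2TG/2$. In particular, the error is not $o(1/n)$.
\end{theorem}

Part (a) is proved in Section~\ref{sec:expiry}, and part (b) in Section~\ref{sec:bdry}. We first fix some notation. The constants $C$, $c>0$, and those implied by $\lesssim$, do not depend on $n$, $t$, $x$, and may change from line to line. The step $h$ is always assumed small enough. Put
\[
\La=\La(t)=\log(eT/t),\quad \ell(t)=\sqrt t\,\La^2,\quad N_t=\{x:\min(|x|,|x-b_0|)\le\ell(t)\}.
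\]
Let $t_*$ be the least multiple of $h$ that is $\ge h^{3/4}$.

The walk started at $(t_0,S_0)$ is $(t_j,S_j)$, where $t_j=t_0-jh$ and $S_j$ has independent steps distributed as $\xi$. Put $Y_j=S_j-b(t_j)$. The usual bound on binomial probabilities gives, for any interval $I$,
\be\label{conc}
\Prob(S_j\in I)\lesssim(|I|+\de)/\sqrt{(j+1)h}.
\ee
For a function $F$ let $\Delta F(t,x)=[PF(t-h,\cdot)](x)-F(t,x)$. For a bounded stopping time $J$,
\be\label{dynkin}
\E\,e^{-rhJ}F(t_J,S_J)=F(t_0,S_0)+\E\sum_{j<J}e^{-rhj}\Delta F(t_j,S_j).
\ee
Suppose $F$ is smooth on the box $[t-h,t]\times\{x':|x'-x|\le\de+|\gamma|h\}$, and that $\|F\|$ bounds $F_{tt}$ and $\pa_x^iF$, $0\le i\le4$, there. By Taylor's formula,
\be\label{taylor}
\Delta F(t,x)=h\,(LF-F_t)(t-h,x)+O(h^2\|F\|).
\ee

\section{Contribution of the singularity at expiry}\label{sec:expiry}

Let $R=\bar U-\bar u$ be the European error, and set
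\[
F=\bar U+\psi=u+R,\qquad Z=U-F .
\]
Thus $Z$ is the error in the premium. Since $\Delta\bar U=0$, we have $\Delta F=\Delta\psi$. Lemma~\ref{lem:eur} in the appendix shows that
\be\label{Rbd}
|R(t,x)|\lesssim h\left(t^{-1/2}e^{-|x|/\sqrt t}+t\right),\qquad t\ge t_* .
\ee
The bounds on $b$ and $\psi$ used below are in Lemma~\ref{lem:prem}. In particular, for $t\ge t_*$ we have $h|b'|=o(\de)$ and $\de=o(\sqrt{t/\La})$ uniformly.

\subsection{The error of one step}
Define
\[
\rho(t,x)=Ch^2\left(1+t^{-1}\La^C\one_{N_t}(x)\right)+Ch\de\,t^{-1/2}\La^C\one_{|y|\le2\de}.
\]
We claim that, for $t>t_*$,
\be\label{rho}
\Delta\psi\le\rho\ \text{ for all }x,\qquad \Delta\psi\ge-\rho\ \text{ if }y>2\de .
\ee
By P2, $\psi_t-L\psi=f\one_{y<0}\ge0$. If $|y|>2\de$, the box in \eqref{taylor} does not meet the boundary, and \eqref{rho} follows from \eqref{taylor} and Lemma~\ref{lem:prem}(c).

Let $|y|\le2\de$. The function $\psi(t-h,\cdot)$ is $C^{1,1}$. Taylor's formula with integral remainder gives, at time $t-h$,
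\[
P\psi-\psi=h(\mu\psi_x-r\psi)+\int k(z)\psi_{xx}(x+z)\,dz+O(h^2\La^C),
\]
where $k\ge0$, $k$ vanishes for $|z|>2\de$, and $\int k=\kappa h+O(h^2)$. Almost everywhere $\kappa\psi_{xx}\le\psi_t-\mu\psi_x+r\psi$. The right side of this inequality is continuous across the boundary, so it is Lipschitz in $x$ with constant $O(t^{-1/2}\La^C)$. Hence
\[
P\psi-\psi\le h\psi_t+O(h\de t^{-1/2}\La^C).
\]
Also $\psi(t,x)-\psi(t-h,x)=h\psi_t(t-h,x)+O(h^2t^{-1}\La^C)$. Subtracting, and using $h/t\lesssim\de t^{-1/2}$, proves \eqref{rho}.

\subsection{The error at stopping}
With $\lambda$ as in Lemma~\ref{lem:prem}(d), define
\[
\beta(t,x)=Ch\left(t^{-1/2}e^{-\lambda\sqrt\La}\,\one_{N_t}(x)+t\right).
\]
We claim that, for $t\ge t_*$,
\be\label{beta}
\varphi-F\le\beta\ \text{ for all }x,\qquad F-\varphi\le\beta\ \text{ if }y\le2\de .
\ee
Recall that $F-\varphi=w+R$ and $w\ge0$. If $t$ is bounded away from $0$, then $R=O(h)$, and $w=O(h)$ for $y\le2\de$, so \eqref{beta} holds with a large $C$. Let $t$ be small.

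If $x\ge0$, then $F\ge0=\varphi$. If $-\lambda\sqrt{t\La}\le x\le0$, then $w\ge t^{3/5}$ by Lemma~\ref{lem:prem}(d), while $|R|\lesssim ht^{-1/2}\le t^{5/6}$. So again $F\ge\varphi$. If $x\le-\lambda\sqrt{t\La}$, then $|R|\le\beta$ by \eqref{Rbd}. This proves the first inequality.

All points with $y\le2\de$ fall in the last case. For $y\le0$ we have $w=0$. The points with $0<y\le2\de$ lie in $N_t$, and there $|w_{xx}|\lesssim\La^C$ by Lemma~\ref{lem:prem}(b),(c). Thus $w\lesssim h\La^C$, and the second inequality follows.

\subsection{The last steps before expiry}
For $x\le0$,
\be\label{Pphi}
P(1-e^x)-(1-e^x)=-hf(x)+O(h^2).
\ee
Since $\varphi\ge1-e^x$, with equality for $x\le0$, this implies
\[
(\varphi-P\varphi)^+\lesssim h\one_{x\le b_0+\de},\qquad (P\varphi-\varphi)^+\lesssim h^2+\one_{x\ge b_0-2\de}.
\]
Induction on $k$, using $U\ge\varphi$, gives at time $kh$
\[
0\le U-\bar U\le\sum_{i<k}P^i(\varphi-P\varphi)^+,\qquad 0\le U-\varphi\le\sum_{i<k}P^i(P\varphi-\varphi)^+ .
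\]
Take $kh=t_*$. Both $U-\bar U$ and $\psi$ are $O(t_*)$, so $Z=O(t_*)$. By Hoeffding's inequality and its Gaussian counterpart, a displacement of size $\ell(t_*)/2$ in time at most $t_*$ has probability smaller than any power of $h$. Hence for $x>b_0+\ell(t_*)$ both $U-\bar U$ and $\psi$ are $O(h^2)$. For $x<b_0-\ell(t_*)$ we have $U-\varphi\lesssim ht_*$, $u=\varphi$ by P3, and $|R|\lesssim ht_*$ by \eqref{Rbd}. Altogether,
\be\label{last}
|Z(t_*,x)|\lesssim t_*\one_{N_{t_*}}(x)+ht_* .
\ee

\subsection{Summation}
Start the walk at any $(t_0,S_0)$ with $t_*\le t_0\le T$, and let $t_{j_*}=t_*$. The value $U(t_0,S_0)$ is the maximum, over stopping times $J\le j_*$, of the expected discounted reward. The reward is $\varphi(S_J)$ if $J<j_*$, and $U(t_*,S_J)$ if $J=j_*$. Subtracting \eqref{dynkin},
\[
Z(t_0,S_0)=\max_J\E\Bigl[e^{-rhJ}\bigl((\varphi-F)\one_{J<j_*}+Z\one_{J=j_*}\bigr)(t_J,S_J)+\sum_{j<J}e^{-rhj}\Delta\psi(t_j,S_j)\Bigr].
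\]
For an upper bound, apply the first inequalities in \eqref{rho} and \eqref{beta}. For a lower bound, let $J$ be the first $j$ with $Y_j\le2\de$ or $j=j_*$, and apply the second ones. We obtain
\be\label{Zbd}
|Z(t_0,S_0)|\le\E\Bigl[\sum_{j<j_*}\rho(t_j,S_j)+\max_{j<j_*}\beta(t_j,S_j)+|Z(t_*,S_{j_*})|\Bigr].
\ee

Fix $\e>0$ and suppose $t_0\ge2\e$. We estimate the parts of \eqref{Zbd} with $t_j\le\e$ first. For these, $jh\ge t_0/2$. By \eqref{conc},
\[
\sum_{t_j\le\e}\E\rho(t_j,S_j)\lesssim t_0^{-1/2}\sum_{t_j\le\e}h^2t_j^{-1/2}\La(t_j)^C\lesssim t_0^{-1/2}h\sqrt\e\,\La(\e)^C .
\]
By \eqref{conc} and \eqref{last}, $\E|Z(t_*,S_{j_*})|\lesssim t_0^{-1/2}h^{9/8}\La(t_*)^2$.

To treat $\beta$, consider a window $t_j\in(s/2,s]$ with $s=2^{-i}\e\ge t_*$. The oscillation of the walk over the window has mean $O(\sqrt s)$ and is independent of the position at the start of the window. Conditioning on it and using \eqref{conc},
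\be\label{window}
\Prob\left(S_j\in N_{t_j}\text{ for some }t_j\in(s/2,s]\right)\lesssim t_0^{-1/2}\ell(s).
\ee
Summing over the windows, $\E\max_{t_j\le\e}\beta\lesssim t_0^{-1/2}h\,\eta(\e)$, where
\[
\eta(\e):=\sqrt\e\,\La(\e)^C+\sum_{i\ge0}\La(2^{-i}\e)^2\exp\left(-\lambda\sqrt{\La(2^{-i}\e)}\right).
\]
Since $\La(2^{-i}\e)=\La(\e)+i\log2$, the series converges, and $\eta(\e)\to0$ as $\e\to0$.

For $t_j>\e$ we have $\beta\le C_\e h$ and $\rho\le C_\e(h^2+h\de\one_{|y|\le2\de})$. By \eqref{conc}, $\Prob(|Y_j|\le2\de)\lesssim(j+1)^{-1/2}$. So these terms contribute at most $C_\e(h+h\de\sqrt n)$, which is $O(h)$. Therefore $|Z(t_0,S_0)|\le C_\e h$. Together with \eqref{Rbd}, this proves Theorem~\ref{thm:main}(a).

Finally, put $\e_n=h\lfloor\e/h\rfloor$. Apply \eqref{Zbd} at time $\e_n$, and average over the position of a walk started at time $T$. By the Markov property only the terms with $t_j\le\e$ appear. We have obtained the following answer to Q1.

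\begin{theorem}\label{thm:expiry}
Let $0<\e\le T/2$, let the walk start at $(T,x)$, and let $t_{j_\e}=\e_n$. Then
\[
\limsup_{n\to\infty}h^{-1}\E|Z(\e_n,S_{j_\e})|\le C\eta(\e),
\]
where $C$ does not depend on $\e$, and $\eta(\e)\to0$ as $\e\to0$.
\end{theorem}

\section{Contribution of the exercise boundary}\label{sec:bdry}

\subsection{The local profile}
Set
\[
\Theta(s)=\operatorname{dist}(s,\mathbb Z)^2,\qquad Q(s)=(s^2-\Theta(s))\one_{s\ge0}.
\]
The function $Q$ is continuous, nondecreasing and piecewise linear, and it vanishes exactly for $s\le1/2$. This half-step shift of the stopping boundary is the one found in \cite{ChP}. We have
\be\label{cell}
Q(s)=\max\left(0,\tfrac12Q(s+1)+\tfrac12Q(s-1)-1\right).
\ee
Indeed, for $s\ge1/2$ we have $Q(s\pm1)=(s\pm1)^2-\Theta(s)$. For $s<1/2$ we have $Q(s-1)=0$ and $Q(s+1)\le2$.

\begin{lemma}\label{lem:profile}
Fix $\e,H>0$. Uniformly in $t\in h\mathbb Z\cap[\e,T]$ and $|y|\le H\de$,
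\[
U(t,x)-\varphi(x)=hf(b(t))\,Q(y/\de)+o(h).
\]
\end{lemma}

\begin{proof}
It suffices to consider sequences $(t^n,x^n)$ along which $t^n\to\bar t\in[\e,T]$ and $(x^n-b(t^n))/\de\to s$. For integers $k\ge0$ and $i$ put
\[
V_n(k,i)=\frac{(U-\varphi)(t^n-kh,\ x^n+k\gamma h+i\de)}{hf(b(\bar t))}.
\]
At the point in the numerator, $y/\de\to s+i$. By \eqref{bc}, $w=\sigma^{-2}f(b)(y^+)^2+O(|y|^3)$. By \eqref{main-a}, every subsequence has a further subsequence along which $V_n$ converges pointwise to some $V\ge0$, and
\[
|V(k,i)-Q(s+i)|\le C_0
\]
with $C_0$ independent of $k$ and $i$. Since $b(\bar t)<0$, the recursion for $U$ and \eqref{Pphi} give
\be\label{cellV}
V(k,i)=\max\left(0,\tfrac12V(k+1,i+1)+\tfrac12V(k+1,i-1)-1\right).
\ee

If $V(k,i)>0$, then one of the values $V(k+1,i\pm1)$ is at least $V(k,i)+1$. This can be repeated, whereas $V\le C_0$ as long as $s+i\le0$. Hence $V(k,i)=0$ whenever $s+i\le-C_0-2$.

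By \eqref{cell} and \eqref{cellV}, the bounded function $d(k,i)=|V(k,i)-Q(s+i)|$ is at most the mean of $d(k+1,i\pm1)$. It vanishes for $s+i\le-C_0-2$, and the simple random walk reaches this half-line almost surely. Optional stopping gives $d\equiv0$. In particular, $V(0,0)=Q(s)$.
\end{proof}

We need two consequences, both for $t\in h\mathbb Z\cap[\e/2,T]$. First, Lemma~\ref{lem:profile} and the expansion of $w$ give
\be\label{edge}
U-u=-hf(b(t))\,\Theta(y/\de)+o(h),\qquad 0\le y\le2\de .
\ee
Second,
\be\label{cont}
\Delta U=0\quad\text{if }y>2\de .
\ee
For $x\ge0$ this is clear, because $\varphi=0$. For $b(t)\le x<0$ we have $w\ge c_\e y^2$ by \eqref{bc} and compactness. So \eqref{main-a} gives $U>\varphi$ for $y>H\de$, if $H$ is large enough. For $2\de<y\le H\de$, Lemma~\ref{lem:profile} gives $U>\varphi$.

\subsection{Averaging along the boundary}
Let the tree be generic, $x>b(T)$, and $0<\e\le T/2$. Start the walk at $(T,x)$, and let
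\be\label{Jdef}
J=\min\{j:\ Y_j\le2\de\text{ or }t_j=\e_n\}.
\ee
Then $Y_J>0$, and $u$ is smooth on each box used before time $J$. Its derivatives there are bounded. By \eqref{symb}, $P=1+hL+h^2(L^2/2+D)+O(h^3)$ on smooth functions. Since $u_t=Lu$, we get $\Delta u=h^2Du+O(h^3)$ for $j<J$. Apply \eqref{dynkin} to $U-u$ and use \eqref{cont}:
\be\label{rep}
\frac{(U-u)(T,x)}h=\E\sum_{j<J}he^{-rhj}Du(t_j,S_j)+\E\,e^{-rhJ}\frac{(U-u)(t_J,S_J)}h+o(1).
\ee

Put $\tau_\e=\min(\tau,T-\e)$. On $[0,T-\e/2]$ the process $X_s-b(T-s)$ is a Brownian motion with bounded deterministic drift. By Girsanov's theorem the law of $\tau$ is absolutely continuous on this interval, and the path crosses the boundary immediately after $\tau$. Donsker's theorem therefore gives joint convergence in law of the walk, $hJ$ and $\one_{t_J>\e_n}$ to $X$, $\tau_\e$ and $\one_{\tau<T-\e}$. So the first term in \eqref{rep} tends to
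\[
\E\int_0^{\tau_\e}e^{-rs}Du(T-s,X_s)\,ds .
\]

On the event $t_J>\e_n$ we use \eqref{edge}. The phase $Y_J/\de$ is u.d. modulo $1$ by Lemma~\ref{lem:ud}, and $\int_0^1\Theta=1/12$. Hence this event contributes to the second term in \eqref{rep}
\[
-\tfrac1{12}\E\left[e^{-r\tau}f(b(T-\tau));\ \tau<T-\e\right]+o(1).
\]

On the event $t_J=\e_n$ we write $U-u=R+Z$. By Theorem~\ref{thm:expiry}, $Z$ contributes at most $C\eta(\e)+o(1)$ in absolute value. The number $\theta$ in Lemma~\ref{lem:eur} does not change along the walk, so it equals $\theta_n$. Thus $R$ contributes
\[
e^{-r(T-\e)}\E\left[\left(\e D\bar u-2\sigma^2B(\theta_n)\Gamma\right)(\e,X_{T-\e});\ \tau>T-\e\right]+o(1).
\]

Since $D$ commutes with $L$, we have $(\pa_t-L)(tDu)=Du$ for $y>0$. By It\^o's formula,
\[
\E\int_0^{\tau_\e}e^{-rs}Du\,ds=T\,Du(T,x)-\E\,e^{-r\tau_\e}(tDu)(T-\tau_\e,X_{\tau_\e}).
\]
Collecting the terms,
\be\label{almost}
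\limsup_{n\to\infty}\left|\frac{(U-u)(T,x)}h-A_\e+2\sigma^2B(\theta_n)G_\e\right|\le C\eta(\e),
\ee
where
\[
\begin{split}
A_\e={}&T\,Du(T,x)-\E\left[e^{-r\tau}K(T-\tau);\ \tau<T-\e\right]\\
&-e^{-r(T-\e)}\E\left[\e D\psi(\e,X_{T-\e});\ \tau>T-\e\right],\\
G_\e={}&e^{-r(T-\e)}\E\left[\Gamma(\e,X_{T-\e});\ \tau>T-\e\right]\\
={}&\Gamma(T,x)\,\Prob(\tau>T-\e\mid X_T=0).
\end{split}
\]

\subsection{The limit $\e\to0$}
Clearly $G_\e\to G$. By Lemma~\ref{lem:prem}(b),(c), $|K(t)|\lesssim\La^C$. The argument for \eqref{window} applies to $X$ as well and gives $\Prob(T-\tau\in(s/2,s])\lesssim\ell(s)$ for small $s$. So the expectation in \eqref{AG} converges absolutely. Also
\[
|\e D\psi(\e,\cdot)|\lesssim\e+\La(\e)^C\one_{N_\e},
\]
and $X_{T-\e}$ has a bounded density. Therefore $A_\e\to A$, and \eqref{almost} proves \eqref{main-b}.

Suppose $q\le r$. By \eqref{vrep} below, $\|v(\e,\cdot)-\kappa\Gamma(\e,\cdot)\|_{L^1}\to0$. Since $v$ vanishes on the boundary,
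\[
v(T,x)=e^{-r(T-\e)}\E\left[v(\e,X_{T-\e});\ \tau>T-\e\right].
\]
Letting $\e\to0$ gives $\kappa G=v(T,x)>0$. Suppose $q>r$. Then $b_0<0$, so some continuous path from $x$ to $0$ stays at a positive distance above the boundary on $[0,T]$. The Brownian bridge stays near this path with positive probability, and again $G>0$.

If $x+\gamma T=0$, then $\theta_n$ alternates between $0$ and $1/2$. Otherwise $\theta_n=\{c'\sqrt n\}$ for even $n$, with $c'\ne0$, and this sequence is dense in $[0,1]$. In both cases the upper and lower limits of $B(\theta_n)$ are $1/6$ and $-1/12$. This completes the proof of Theorem~\ref{thm:main}.

\section{Examples}\label{sec:ex}

Consider the CRR tree with $q\le r$ and an option at the money, $x=0$. Then \eqref{main-b} reads
\[
U(T,0)-u(T,0)=o(1/n)+\frac Tn\times
\begin{cases}A-\frac23u_t(T,0),& n\text{ even},\\[2pt] A+\frac13u_t(T,0),& n\text{ odd}.\end{cases}
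\]
To leading order, the familiar gap between odd and even $n$ is the time decay of the option over one step. Write $U^{(n)}$ for the price on the tree with $n$ steps. For even $n$ we get $2U^{(2n)}-U^{(n)}-u=o(1/n)$ at $(T,0)$, which justifies Richardson extrapolation in this case.

Away from the money, $\theta_n$ and $\theta_{2n}$ differ in general, and extrapolation of the raw prices need not cancel the leading term. Formula \eqref{main-b} shows how to repair this. For $q\le r$ and $x>b(T)$,
\[
U(T,x)+4hB(\theta_n)u_t(T,x)=u(T,x)+hA+o(h).
\]
The corrected price has a constant coefficient of $h$, and so it can be extrapolated. By \eqref{main-a}, $u_t$ may be replaced here by a difference quotient of $U$ over a time interval of length about $\sqrt h$.

\appendix
\section{Auxiliary results}\label{sec:aux}

For fixed $t$, expansions of the following kind are known \cite{Wa,DD,CP}. We need one that is uniform near expiry.

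\begin{lemma}\label{lem:eur}
Let $t=kh\in[t_*,T]$, $x\in\br$, and $\theta=\{(x+\gamma t+k\de)/(2\de)\}$. Then \eqref{Rbd} holds, and
\[
R(t,x)=h\left[tD\bar u-2\sigma^2B(\theta)\Gamma\right](t,x)+O\left(h\de t^{-1}e^{-|x|/\sqrt t}+h^2t\right).
\]
\end{lemma}

\begin{proof}
The integral
\[
\frac1{2\pi i}\int_{\operatorname{Re}z=a}\frac{e^{zx}\,dz}{z(z-1)}
\]
equals $\varphi(x)$ if $a<0$, and $\varphi(x)-1+e^x$ if $a>1$. Take $a=-t^{-1/2}$ if $x\ge0$, and $a=t^{-1/2}+2$ if $x<0$. Then $|e^{zx}|\le e^{-|x|/\sqrt t}$ and $|z(z-1)|\gtrsim|z|^2$. In the second case, \eqref{symb} gives
\[
(P^k-e^{tL})(1-e^x)=htD\,e^{tL}(1-e^x)+O(h^2t)=O(ht).
\]
So it remains to compare the integrals obtained by inserting the factors $M(z)^k$ and $e^{tL(z)}$.

Put $\zeta=\sqrt t\,z$. On the segment $|\operatorname{Im}z|\le\pi/(2\de)$ we claim that
\be\label{Mk}
M(z)^k=e^{tL(z)}\left(1+thD(z)\right)+O\left((h/t)^2|\zeta|^8e^{-c|\zeta|^2}\right).
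\ee
Where $\de|z|$ is below a small constant, this follows from \eqref{symb} and $\operatorname{Re}tL(z)\le C-\kappa|\zeta|^2$. On the rest of the segment, $(h/t)|\zeta|^2\gtrsim1$. Direct computation gives $|M(z)|\le M(a)\exp(-\frac14\sin^2(\de\operatorname{Im}z))$, and $M(a)^k\lesssim1$. So each term in \eqref{Mk} is bounded there by the remainder.

The shift $z\to z+\pi i/\de$ multiplies $e^{zx}M(z)^k$ by $e^{2\pi i\theta}$. Hence the integral with $M^k$ folds onto the segment, with $1/(z(z-1))$ replaced by
\[
\sum_{j\in\mathbb Z}\frac{e^{2\pi ij\theta}}{(z+\pi ij/\de)(z-1+\pi ij/\de)}=\frac1{z(z-1)}-2\de^2B(\theta)+O(\de^3|z|).
\]
Here we used $\sum_{j\ne0}j^{-2}e^{2\pi ij\theta}=2\pi^2B(\theta)$. Substitute \eqref{Mk}, extend the Gaussian integrals back to the whole line, and recall that $\Gamma=\frac1{2\pi i}\int e^{zx+tL(z)}dz$. In the variable $\zeta$, the two terms of order $h$ are seen to be $O(ht^{-1/2}e^{-|x|/\sqrt t})$. All the remainders, including the Gaussian tails, are smaller by a factor $O(\de/\sqrt t)$.
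\end{proof}

Finer asymptotics of $b$ near expiry for $q=0$ can be found in \cite{CC}. Bounds up to powers of $\La$ are enough here.

\begin{lemma}\label{lem:prem}
For $0<t\le T$ the following hold.
\begin{itemize}
\item[(a)] $|b'(t)|\lesssim t^{-1/2}\La^C$.
\item[(b)] $|\pa_x^{i+2}\bar u|\lesssim t^{-i/2}\La^C$ for $0\le i\le2$ and $y\le\sqrt{t/\La}$.
\item[(c)] $|\psi|+|\psi_x|\lesssim1$. For $y\ne0$ and $0\le i\le2$,
\[
|\pa_x^i\psi_t|+|\pa_x^{i+2}\psi|\lesssim t^{-i/2}\La^C,\qquad|\psi_{tt}|\lesssim t^{-1}\La^C .
\]
These derivatives are $O(1)$ where $|x-b_0|\ge\ell(t)/2$.
\item[(d)] There is $\lambda>0$ such that, for small $t$, $b(t)+\sqrt{t/\La}\le-\lambda\sqrt{t\La}$, and $w\ge t^{3/5}$ for $-\lambda\sqrt{t\La}\le x\le0$.
\end{itemize}
\end{lemma}

\begin{proof}
By P1 and P2, only small $t$ need to be considered. Let $\bar c$ be the European call price. For $x\le0$, put--call parity gives
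\be\label{parity}
w\ge\bar u-\varphi=\bar c-\int_0^t\left(re^{-rs}-qe^{x-qs}\right)ds .
\ee
The integral is at most $rt$, and it is at most $tf(x)$ if $q\le r$. For $0\le z\le t/(\sqrt t+|x|)$ we have $\Gamma(t,x-z)\gtrsim\Gamma(t,x)$. Therefore
\be\label{call}
\bar c(t,x)\ge\int_0^\infty z\,\Gamma(t,x-z)\,dz\gtrsim\frac{t\,\Gamma(t,x)}{1+x^2/t}.
\ee
For $-\lambda\sqrt{t\La}\le x\le0$ the right side is $\gtrsim t^{1/2+\lambda^2/(2\sigma^2)}/\La$. With P3 and a small $\lambda$, this proves (d).

Let $q\le r$. At $x=b(t)$ we have $w=0$, so \eqref{parity}, \eqref{call} and P3 give
\be\label{Gb}
\Gamma(t,b(t))\lesssim\La f(b(t)).
\ee
For $0\le y\le\sqrt{t/\La}$, $\Gamma$ is comparable to its value at $y=0$, because $|b|\lesssim\sqrt{t\La}$. Next, $|\pa_x^i\Gamma|\lesssim t^{-i/2}(1+|x+\mu t|/\sqrt t)^i\,\Gamma$. For $y\le0$ this bound is largest at $y=0$, because $|b|/\sqrt t$ is large. Hence $|\pa_x^i\Gamma|\lesssim t^{-i/2}\La^C$ for $y\le\sqrt{t/\La}$. If $q>r$, these derivatives are exponentially small there. Now (b) follows from \eqref{eur-id}.

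Put $\nu=-f(b)b'>0$, which is integrable on $(0,T)$. The time derivative of $f\one_{y<0}$ is $-\nu(t)$ times the unit mass at $b(t)$. So P2 and \eqref{eur-id} give, for $y\ne0$,
\begin{align}
\psi_t&=e^{tL}(f\one_{x<b_0})-\int_0^t\Gamma(t-s,x-b(s))\nu(s)\,ds,\label{psit}\\
v&=e^{tL}m-\int_0^t\Gamma(t-s,x-b(s))\nu(s)\,ds,\label{vrep}
\end{align}
where $m=\kappa\de_0+|f|\one_{b_0<x<0}$.

Fix $t$, and write $b=b(t)$. For times $s\le t$, the function $v\ge0$ is a subsolution of $v_t=Lv$ on the half-line $x>b$, and it vanishes at $x=b$. Also $v(s,\cdot)\le e^{sL}m$. Compare $v$ with the solution of the Dirichlet problem on this half-line started at time $s$, and let $s\to0$:
\[
v(t,x)\le\int\Gamma(t,x-z)\left(1-e^{-(x-b)(z-b)/(\kappa t)}\right)m(dz).
\]
Divide by $x-b$, let $x\to b$, and use \eqref{bc}. This gives
\[
\nu(t)\le t^{-1}\int(z-b)\,\Gamma(t,b-z)\,m(dz).
\]
If $q\le r$, then $m=\kappa\de_0$, and \eqref{Gb} yields $|b'|\lesssim|b|\La/t$. If $q>r$, the atom of $m$ contributes an exponentially small amount, and the density of $m$ is $O(z-b)$. Then $\nu\lesssim1$, while $f(b)\gtrsim\sqrt t$ by P3. In both cases (a) follows.

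It remains to prove (c). The bounds on $\psi$ and $\psi_x$ are immediate from P2. Put $g=\psi_t=v-L\bar u$. By (a) and \eqref{psit}, $|g|\lesssim\La^C$. For $y<0$ we have $v=0$, so (b) gives
\be\label{gbd}
|\pa_x^ig|\lesssim t^{-i/2}\La^C,\qquad 0\le i\le2 .
\ee
The same bounds hold at $y=0+$, by (a), (b), \eqref{bc} and the equation $v_t=Lv$.

For $y>0$ we use Bernstein's method. Each of $g$, $g_x$, $g_{xx}$ is annihilated by $\pa_t-L$ there, and $(\pa_t-L)g^2\le-2\kappa g_x^2$. Fix $\bar t$ and put $s=t-\bar t/2$. It follows that
\[
g^2+2\kappa s\,g_x^2+2\kappa^2s^2g_{xx}^2
\]
is a subsolution for $\bar t/2\le t\le\bar t$, $y>0$. It tends to $0$ as $x\to\infty$ by \eqref{psit}, and it is $O(\La(\bar t)^C)$ on the parabolic boundary. The maximum principle gives \eqref{gbd} for $y>0$.

Let $|x-b_0|\ge\ell(t)/2$. By P3, $|x-b(s)|\ge\ell(t)/4$ for all $s\le t$. Differentiate \eqref{psit} at most twice in $x$. The terms in which $\Gamma$ or its derivatives are evaluated at $x-b(s)$ or $x-b_0$ are $O(t^{-3/2}e^{-c\La^4})$. The remaining term is bounded, because $f$ and its derivatives are bounded for $x<0$. So $\pa_x^ig=O(1)$ there.

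The other estimates in (c) follow from the identities $\psi_{tt}=Lg$ and $\kappa\psi_{xx}=g-\mu\psi_x+r\psi-f\one_{y<0}$, which hold for $y\ne0$, by differentiating the second one twice.
\end{proof}

\begin{lemma}\label{lem:ud}
Let the tree be generic, and let $J$ be given by \eqref{Jdef}. For every continuous function $a$ on $[0,T]$ and every continuous $1$-periodic function $\Psi$,
\[
\E\left[a(t_J)\Psi(Y_J/\de);\ t_J>\e_n\right]\to\E\left[a(T-\tau);\ \tau<T-\e\right]\int_0^1\Psi(s)\,ds .
\]
\end{lemma}

\begin{proof}
As in Weyl's criterion, it suffices to take $\Psi(s)=e^{2\pi ims}$ with $m\in\mathbb Z$. The case $m=0$ is the convergence in law noted after \eqref{rep}. Let $m\ne0$, and put $\omega(t)=b(t)+\gamma t-x-\gamma T$. Then
\[
Y_j/\de\equiv-\omega(t_j)/\de\pmod1 .
\]
The open set $\{t\in(\e,T):\omega'(t)\ne0\}$ has full measure in $(\e,T)$, and the law of $T-\tau$ is absolutely continuous there. By the case $m=0$ and approximation, we may therefore assume that $a(t)=e^{-r(T-t)}a_0(t)$, where $a_0$ is smooth and has compact support in this set.

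Near the support of $a_0$, define $\chi(t)$ by $\kappa\chi^2=-2\pi im\omega'$ and $\operatorname{Re}\chi>0$. Let $2c$ be the minimum of $\operatorname{Re}\chi$ on the support. Put
\[
V=a_0(t)\exp\left(-\frac{2\pi im\,\omega(t)}\de-\frac{\chi(t)\,y}{\sqrt\de}\right),\qquad \Phi=\exp\left(-\frac{cy}{\sqrt\de}\right).
\]
For $y\ge0$ and $t\ge\e/2$ we have $|\pa_t^k\pa_x^lV|\lesssim\de^{-k-l/2}\Phi$, with constants that may depend on $\e$, $m$ and $a_0$. The terms of order $1/\de$ in $LV-V_t$ cancel by the choice of $\chi$. By \eqref{taylor}, for $y>2\de$,
\[
|\Delta V|\lesssim h\de^{-1/2}\Phi,\qquad \Delta\Phi=h\left(\kappa c^2/\de+O(\de^{-1/2})\right)\Phi\gtrsim h\de^{-1}\Phi .
\]
Since $0\le\Phi\le1$ up to time $J$, applying \eqref{dynkin} to $\Phi$ gives
\[
\E\sum_{j<J}h\,\Phi(t_j,S_j)\lesssim\de .
\]
Now apply \eqref{dynkin} to $V$. As $V(T,x)=0$, we obtain $\E\,e^{-rhJ}V(t_J,S_J)=O(\sqrt\de)$. If $t_J=\e_n$, then $V(t_J,S_J)=0$. Otherwise $0<Y_J\le2\de$, and
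\[
e^{-rhJ}V(t_J,S_J)=a(t_J)e^{2\pi imY_J/\de}+O(\sqrt\de).
\]
Hence the expectation in the lemma is $O(\sqrt\de)$, as required.
\end{proof}

\end{document}
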